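# A short proof of the giant vortex theorem: the ground state is exactly symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rougerie proved that the Gross–Pitaevskii ground state in a rapidly rotating quadratic-plus-quartic trap is asymptotically a giant vortex. We give a short, self-contained proof of a stronger statement: every ground state is exactly of the form $\Psi_n(r)e^{in\theta}$, up to a constant phase. This holds throughout his extreme rotation regime, including the parameter values at which two winding numbers have the same energy. All three of his main theorems follow.

## 1. Introduction

For $\omega>0$, $G>0$ and $0<D\le1$, let

$$
F(u)=\int_{\mathbb R^2}|\nabla u-i\omega x^\perp u|^2+\frac{D\omega^2}{2}(|x|^2-1)^2|u|^2+G|u|^4 ,
$$

where $x^\perp=(-x_2,x_1)$. Call $u$ *admissible* if $u\in H^1(\mathbb R^2)$, $|x|^2u\in L^2$ and $\|u\|_2=1$. Let $I$ be the minimum of $F$ over admissible functions.

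Let $\gamma_n$ be the minimum over admissible functions of the form $f(r)e^{in\theta}$, and let $\Psi_n\ge0$ be the minimizing profile. Write $\lambda_n$ and $g_n$ for the same objects when $G=0$.

### Known results

**Theorem R** (Rougerie [1, Theorems 1.1–1.3]). *Let $\omega\to\infty$ and $D\to D_\infty\in(0,1]$, with $G$ bounded away from $0$ and $G=o(\sqrt\omega)$. Let $u_\omega$ be any minimizers. There are integers $n=\omega+O(1)$ with the following properties.*

**(A)** *We have*
$$
I=\lambda_n+G\int_{\mathbb R^2}g_n^4+O(G^2)=\gamma_n+O(G^2),\qquad \big\||u_\omega|^2-g_n^2\big\|_2\le CG^{1/2}.
$$
*Moreover $\omega^{-1/4}\|g_n^2\|_2$ has a positive limit, and $|u_\omega|^2$ converges weakly to the uniform probability measure on the unit circle.*

**(B)** *Let $G$ be fixed and $t>0$. Then $I=\gamma_n+O(\omega^{-1/4+t})$. Along a subsequence, and for suitable phases $\vartheta$,*
$$
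\|u_\omega-e^{i\vartheta}\Psi_ne^{in\theta}\|_2\le C_t\,\omega^{-1/16+t}.
$$

**(C)** *Let $G$ be fixed. Then $\omega^{-1/4}\|\Psi_n\|_\infty$ has a positive limit, and there is $\sigma>0$ such that:*

1. *Along a subsequence, for every $t>0$,*
$$\big||u_\omega|-\Psi_n\big|\le C_t\,\omega^{3/16+t}e^{-\sigma\omega(|x|-1)^2}+C_t\,\omega^{-1/32+t}.$$
2. *If $b>1/(4\sigma)$, then $u_\omega\to0$ uniformly on $\{(|x|-1)^2\ge b\,\omega^{-1}\ln\omega\}$.*
3. *If $b<1/(4\sigma)$ and $u_\omega(x_\omega)\to0$, then $(|x_\omega|-1)^2\ge b\,\omega^{-1}\ln\omega$ for large $\omega$.*

To my knowledge, the original proof is the only one available. It uses higher-order expansions of the linear and nonlinear radial profiles, pointwise decay estimates, two successive lower bounds on the interaction of Fourier modes, a corrector for each mode, and magnetic elliptic estimates.

Later work treats neighbouring regimes. Correggi, Pinsker, Rougerie and Yngvason [2, 3] proved that the bulk is free of vortices when $G\to\infty$ and $\omega/G^2$ is a large constant, for more general traps. Correggi and Dimonte [4] obtained an explicit sufficient value of that constant. These proofs combine an energy splitting, a vortex cost function, decay estimates and gradient bounds. The flat trap is treated in [5], and attractive interactions in [6].

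### What is new

Set
$$
\alpha=\sqrt{4+2D},\qquad \beta=\frac{D}{2+D},\qquad \nu=\omega-\frac3\alpha .
$$

**Theorem 1.** *For each $D_0\in(0,1]$ there are $c_0,C>0$ with the following property. Suppose that $D_0\le D\le1$, $G>0$ and $(1+G)\omega^{-1/2}\le c_0$. Then the minimizers of $F$ are exactly the functions*
$$
e^{i\vartheta}\Psi_n(r)e^{in\theta},\qquad \vartheta\in\mathbb R,\quad \gamma_n=\min_{k\in\mathbb Z}\gamma_k .
$$
*There are at most two such integers $n$, and each satisfies*
$$
|n-\nu|\le\tfrac12+C(1+G)\omega^{-1/2},\tag{1}
$$
$$
0\le\lambda_n+G\int_{\mathbb R^2}g_n^4-\gamma_n\le CG^2,\qquad \|\Psi_n^2-g_n^2\|_2\le CG\omega^{-1/4},\tag{2}
$$
$$
\sup_{r}\Big|\Psi_n(r)-\Big(\frac{\alpha\omega}{4\pi^3}\Big)^{1/4}e^{-\alpha\omega(r^2-1)^2/8}\Big|\le C(1+G)\omega^{-1/4}.\tag{3}
$$
*Moreover $\Psi_n(r)>0$ for all $r>0$.*

Thus the errors in (B) and (C1) are zero, and no subsequence is needed. The resulting description also holds for all $G=o(\sqrt\omega)$, an extension anticipated in [1, §1.4].

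The proof consists of two one-dimensional lemmas and one completion of a square. Its key feature is that the only negative term in the energy comparison is proportional to the mass of a single competing Fourier mode. This forces that mass to vanish. We never use the Euler–Lagrange equation of $u$, a maximum principle, or a two-dimensional regularity estimate.

Several ideas are borrowed. The Fourier decomposition, and the observation that mixing two modes costs interaction energy, come from [1]. Completing the square around a radial density is the convexity argument behind Seiringer's density-matrix functional [7], and is related to the splitting of Lassoued and Mironescu [8]. Real winding numbers are used in [4, 7]. The localization in Lemma 2 is the standard harmonic approximation [9].

**A conflict with the literature.** Theorem 6 of [2] and Theorem 1.6 of [3] state that no minimizer in their giant vortex regime is an eigenfunction of angular momentum. For the quartic trap, their functional is $F/2$ up to an additive constant, and their parameter $\Omega_0$ equals $4\omega/G^2$. Theorem 1 therefore contradicts that statement for the quartic trap and large $\Omega_0$. Their argument is a second-variation computation, and I do not identify the faulty step here. Their results on the absence of vortices in the bulk are consistent with Theorem 1. No result of [1–8] is used below.

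## 2. Rescaling

Put
$$
\varepsilon=\omega^{-1/2},\qquad \eta=G\varepsilon/\pi,\qquad \delta=\varepsilon+\eta .
$$
Constants $c,C>0$ and implied constants depend only on $D_0$. We always assume that $\delta$ is small enough in terms of $D_0$.

Use the variables
$$
s=|x|^2=1+\varepsilon y,\qquad y\in Y=(-1/\varepsilon,\infty),\qquad u(x)=(\pi\varepsilon)^{-1/2}U(y,\theta).
$$
Unmarked integrals and the $L^2$ norm $\|\cdot\|$ refer to $dy$ on $Y$, or to $dy\,d\theta/2\pi$ for functions of $(y,\theta)$. Thus $\|U\|=1$. For $\kappa\in\mathbb R$ define
$$
V_\kappa=\frac{(y-\kappa)^2}{s}+\frac D2y^2,\qquad 
q_\kappa(f)=\int4s|f'|^2+V_\kappa|f|^2,\qquad 
E_\kappa(f)=q_\kappa(f)+\eta\int|f|^4 .
$$
Write $U=\sum_k U_k(y)e^{ik\theta}$ and $\kappa_k=\varepsilon(k-\omega)$. Since $(k/r-\omega r)^2=\omega(y-\kappa_k)^2/s$, Parseval's identity gives
$$
\omega^{-1}F(u)=\sum_kq_{\kappa_k}(U_k)+\eta\int|U|^4.\tag{4}
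$$

Let $A=4/\sqrt{D_0}$. Call $k$ *near* if $|\kappa_k|\le A$, and *far* otherwise. We have
$$
V_\kappa\ge4\quad\text{on }Y\qquad\text{if }|\kappa|>A.\tag{5}
$$
Indeed, for $s\le2$, Cauchy–Schwarz gives $\kappa^2\le(s+2/D)V_\kappa\le4V_\kappa/D_0$. For $s\ge2$ we have $V_\kappa\ge D_0/(2\varepsilon^2)$.

For $|\kappa|\le A$ we work in the space of functions $f\in H^1_{\rm loc}(Y)$ with finite norm
$$
N(f)=\Big(\int s|f'|^2+(1+y^2)(1+s^{-1})|f|^2\Big)^{1/2}.
$$
This norm satisfies
$$
cN(f)^2\le q_\kappa(f)+\|f\|^2\le CN(f)^2,\qquad \|f\|_\infty^2\le2\int|ff'|\le N(f)^2.\tag{6}
$$
For the first inequality, note that $s<1/2$ implies $|y|>1/(2\varepsilon)$, and hence $1+y^2\le2(y-\kappa)^2$.

The space embeds compactly in $L^2(Y)$. By the direct method,
$$e(\kappa)=\min_{\|f\|=1}E_\kappa(f)$$
has a minimizer $\phi_\kappa\ge0$. It solves
$$
-4(s\phi_\kappa')'+V_\kappa\phi_\kappa+2\eta\phi_\kappa^3=\mu\phi_\kappa,\qquad \mu=e(\kappa)+\eta\int\phi_\kappa^4.\tag{7}
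$$
Uniqueness for the initial value problem shows that $\phi_\kappa>0$ on $Y$.

## 3. Two one-dimensional lemmas

This section also applies when $\eta=0$.

Replacing $s$ by $1$ in $q_\kappa$ gives the harmonic oscillator
$$
-4\partial_y^2+\frac{\alpha^2}{4}\big(y-(1-\beta)\kappa\big)^2+\beta\kappa^2\quad\text{on }\mathbb R .
$$
Its first two eigenvalues are $\Lambda=\alpha+\beta\kappa^2$ and $\Lambda+2\alpha$. Its normalized ground state is
$$
\xi_\kappa(y)=(\alpha/4\pi)^{1/4}e^{-\alpha(y-(1-\beta)\kappa)^2/8}.
$$
By rescaling a fixed smooth partition, choose $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $|y|\le\varepsilon^{-1/2}$ and $\chi_1=0$ for $|y|\ge2\varepsilon^{-1/2}$. Put $\zeta_\kappa=\chi_1\xi_\kappa/\|\chi_1\xi_\kappa\|$. The errors caused by this truncation of the Gaussian are exponentially small in $1/\varepsilon$.

**Lemma 2 (stability).** *Let $|\kappa|\le A$. If $\|f\|=1$ and $\int f\phi_\kappa\ge0$, then*
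$$
E_\kappa(f)\ge e(\kappa)+cN(f-\phi_\kappa)^2.\tag{8}
$$
*In particular, $\phi_\kappa$ is unique. Moreover,*
$$
e(\kappa)\le\Lambda+C\delta,\qquad N(\phi_\kappa)\le C,\qquad N(\phi_\kappa-\zeta_\kappa)\le C\delta.\tag{9}
$$

*Proof.* We drop the index $\kappa$. On the support of $\chi_1$, both $s-1$ and $s^{-1}-1$ are $O(\varepsilon|y|)$. Also $s'=\varepsilon$. The decay of the Gaussian therefore gives
$$
\|-4(s\zeta')'+V\zeta-\Lambda\zeta\|\le C\varepsilon.\tag{10}
$$
Testing $E$ with $\zeta$ gives $e\le\Lambda+C\delta$. By (6) and (7), $N(\phi)\le C$ and $\mu\le\Lambda+C\delta$.

Next use the localization identity
$$
q(f)=q(\chi_1f)+q(\chi_2f)-4\int s\big(\chi_1'^2+\chi_2'^2\big)|f|^2 .
$$
The last term is $O(\varepsilon)\|f\|^2$. On the support of $\chi_1$ we have $s=1+O(\sqrt\varepsilon)$, so $q(\chi_1f)$ is at least $1-C\sqrt\varepsilon$ times the oscillator energy of $\chi_1f$. On the support of $\chi_2$ we have $V\ge D_0/(2\varepsilon)$. Hence
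$$
q(f)\ge(\Lambda+2\alpha-C\sqrt\varepsilon)\|f\|^2-2\alpha|\langle\zeta,f\rangle|^2.\tag{11}
$$
In particular, $\mu\ge q(\phi)\ge\Lambda-C\sqrt\varepsilon$.

Consider the quadratic form
$$\ell(f)=q(f)+\int(2\eta\phi^2-\mu)|f|^2.$$
By (7), $\phi$ is in its kernel. Given $h\perp\phi$, choose $z\in\mathbb C$ with $h+z\phi\perp\zeta$. This is possible because $\langle\zeta,\phi\rangle>0$. Then (11) gives
$$
\ell(h)=\ell(h+z\phi)\ge\alpha\|h+z\phi\|^2\ge\alpha\|h\|^2 .
$$
Also $\ell(h)\ge cN(h)^2-C\|h\|^2$ by (6). Combining the two bounds,
$$
\ell(h)\ge cN(h)^2\qquad\text{for }h\perp\phi.\tag{12}
$$

For $f$ as in the statement, write $f=a\phi+h$ with $0\le a\le1$ and $h\perp\phi$. Since $1-a\le1-a^2=\|h\|^2\le\|h\|$, we have $N(f-\phi)\le CN(h)$. Now (8) follows from (12) and the identity
$$
E(f)-e=\ell(f)+\eta\big\||f|^2-\phi^2\big\|^2 .
$$

Finally, take $f=\zeta$ in this decomposition. By (10) and (12),
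$$
cN(h)^2\le\ell(h)=\ell(\zeta,h)\le(\Lambda-\mu)\|h\|^2+C\delta\|h\|.
$$
Since $\Lambda-\mu\le C\sqrt\varepsilon$, this gives $N(h)\le C\delta$ and completes (9). ∎

**Lemma 3 (dependence on the winding number).** *Let $\bar\kappa=-3\varepsilon/\alpha$. For $|\kappa|,|\kappa'|\le A$,*
$$
N(\phi_\kappa-\phi_{\kappa'})\le C|\kappa-\kappa'|,\tag{13}
$$
$$
e(\kappa)=e(\bar\kappa)+\beta(\kappa-\bar\kappa)^2+O\big(\delta\varepsilon^2+\delta(\kappa-\bar\kappa)^2\big).\tag{14}
$$

*Proof.* Let $Z=V_{\kappa'}-V_\kappa=(\kappa'-\kappa)(\kappa+\kappa'-2y)/s$. Use each minimizer as a trial function for the other problem. With (8), this gives
$$
\int Z\phi_{\kappa'}^2\le e(\kappa')-e(\kappa)\le\int Z\phi_\kappa^2-cN(\phi_\kappa-\phi_{\kappa'})^2 .
$$
By Cauchy–Schwarz and (9), the two integrals differ by at most $C|\kappa-\kappa'|N(\phi_\kappa-\phi_{\kappa'})$. This proves (13). It also shows that $e$ is $C^1$, with
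$$
e'(\kappa)=2J,\qquad J=\int\frac{\kappa-y}{s}\phi^2,\qquad \phi=\phi_\kappa .
$$

We compute $J$ from a virial identity. Set
$$
T=\int4s\phi'^2+\eta\phi^4,\quad P=\int\frac{(y-\kappa)^2}{s}\phi^2,\quad Q=\frac D2\int y^2\phi^2,\quad M=\int y\phi^2 .
$$
For small $t$, the map $y\mapsto y+ts$ is a bijection of $Y$ that multiplies $s$ by $1+\varepsilon t$. Define $f_t(y+ts)=(1+\varepsilon t)^{-1/2}\phi(y)$. Then $\|f_t\|=1$ and
$$
E_\kappa(f_t)=\frac1{1+\varepsilon t}\Big(T+\int\frac{(y+ts-\kappa)^2}{s}\phi^2\Big)+\frac D2\int(y+ts)^2\phi^2 .
$$
The derivative vanishes at $t=0$, so
$$
(2+D)M=2\kappa+\varepsilon(T+P-2Q).
$$
On the other hand, $1+\varepsilon\kappa=s+\varepsilon(\kappa-y)$ gives $(1+\varepsilon\kappa)J=\kappa-M+\varepsilon P$. Eliminating $M$, we obtain the exact formula
$$
(2+D)(1+\varepsilon\kappa)J=D\kappa+\varepsilon\big[(1+D)P+2Q-T\big].\tag{15}
$$

Only the leading order of the bracket is needed. By (9), up to errors $O(\delta+|\kappa|)$, we may evaluate $T,P,Q$ with $\phi=\xi_0$, $s=1$ and $\kappa=\eta=0$. The resulting values are $\alpha/2$, $2/\alpha$ and $D/\alpha$. So the bracket equals $3D/\alpha+O(\delta+|\kappa|)$, and (15) yields
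$$
e'(\kappa)=2\beta(\kappa-\bar\kappa)+O\big(\delta\varepsilon+\delta|\kappa-\bar\kappa|\big).
$$
Integration gives (14). ∎

## 4. Exact symmetry

For near $k$, write $\psi_k=\phi_{\kappa_k}$ and $e_k=e(\kappa_k)$. Thus $\Psi_k=(\pi\varepsilon)^{-1/2}\psi_k$ and $\gamma_k=\omega e_k$. Since $\kappa_k-\bar\kappa=\varepsilon(k-\nu)$, formula (14) reads
$$
\gamma_k=\omega e(\bar\kappa)+\beta(k-\nu)^2+O\big(\delta+\delta(k-\nu)^2\big).\tag{16}
$$

Let $S=\{\lfloor\nu\rfloor,\lfloor\nu\rfloor+1\}$ and $e_*=\min_{k\in S}e_k$. By (9), $e_*\le\sqrt6+C\delta<5/2$. Some element of $S$ is within $1/2$ of $\nu$, whereas $|k-\nu|\ge1$ for $k\notin S$. Hence (16) gives
$$
e_k-e_*\ge\frac\beta2\varepsilon^2(k-\nu)^2\ge\frac\beta8\varepsilon^2(k-n)^2
\qquad(k\notin S\text{ near},\ n\in S).\tag{17}
$$

Let $u$ be any admissible function with $F(u)\le\omega e_*$. Write
$$
U=\sum_ka_kf_k(y)e^{ik\theta},\qquad \|f_k\|=1,\qquad \sum_k|a_k|^2=1,
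$$
omitting terms with $a_k=0$. For near $k$, choose the phase of $a_k$ so that $\int f_k\psi_k\ge0$. Label $S=\{n,m\}$ so that $|a_n|\ge|a_m|$, and set
$$
\rho=\psi_n^2,\qquad \widetilde U=a_n\psi_ne^{in\theta}+a_m\psi_me^{im\theta},\qquad W=U-\widetilde U .
$$
We show that $a_m=0$ and $W=0$.

**Step 1: complete the square.** Insert $|U|^4=(|U|^2-\rho)^2+2\rho|U|^2-\rho^2$ into (4). Since $\rho$ is independent of $\theta$,
$$
0\ge\omega^{-1}F(u)-e_*=\eta\big\||U|^2-\rho\big\|^2+\sum_k|a_k|^2B_k,\tag{18}
$$
where
$$
B_k=q_{\kappa_k}(f_k)+\eta\int\big(2\rho|f_k|^2-\rho^2\big)-e_*
=E_{\kappa_k}(f_k)-e_*-\eta\big\||f_k|^2-\rho\big\|^2 .
$$

**Step 2: bound each $B_k$.** For far $k$, the first expression and (5) give $B_k\ge4-C\eta-e_*\ge1$.

For near $k$, (6) and (13) give
$$
\big\||f_k|^2-\rho\big\|\le2\|f_k-\psi_n\|_\infty\le2N(f_k-\psi_k)+C\varepsilon|k-n| .
$$
Since $\eta$ is small, the second expression and (8) now give
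$$
B_k\ge e_k-e_*+c\|f_k-\psi_k\|^2-C\eta\varepsilon^2(k-n)^2 .
$$
Using (17), we conclude that $B_k\ge c\varepsilon^2$ for every $k\notin S$. For the two remaining modes,
$$
B_n\ge c\|f_n-\psi_n\|^2,\qquad B_m\ge c\|f_m-\psi_m\|^2-C\eta\varepsilon^2 .
$$
Now
$$\|W\|^2=\sum_{k\notin S}|a_k|^2+\sum_{k\in S}|a_k|^2\|f_k-\psi_k\|^2,$$
so (18) implies
$$
\eta\big\||U|^2-\rho\big\|^2+c\varepsilon^2\|W\|^2\le C\eta\varepsilon^2|a_m|^2 .
$$
As $\eta>0$, it follows that
$$
\big\||U|^2-\rho\big\|\le C\varepsilon|a_m|,\qquad \|W\|\le C\sqrt\eta\,|a_m|.\tag{19}
$$

**Step 3: exclude the second mode.** By (19),
$$2|a_n|^2\ge\|\widetilde U\|^2\ge(1-C\sqrt\eta)^2,$$
so $|a_n|\ge1/2$. Test the density against $w=\psi_ne^{i(m-n)\theta}$, which satisfies $\|w\|=1$ and $\|w\|_\infty\le C$. Integration in $\theta$ gives
$$
\int\big(|\widetilde U|^2-\rho\big)w=a_n\overline{a_m}\int\psi_n^2\psi_m .
$$
By (9), $\int\psi_n^2\psi_m=\int_{\mathbb R}\xi_0^3+O(\delta)\ge c$. Also $\big\||U|^2-|\widetilde U|^2\big\|_{L^1}\le2\|W\|$, because $\|\widetilde U\|\le\|U\|=1$. Therefore (19) gives
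$$
c|a_m|\le\big\||U|^2-\rho\big\|+C\|W\|\le C(\varepsilon+\sqrt\eta)|a_m| .
$$
For small $\delta$ this forces $a_m=0$. Then $W=0$ by (19).

We have shown that every admissible $u$ with $F(u)\le\omega e_*$ equals $e^{i\vartheta}\Psi_ne^{in\theta}$ for some $n\in S$. Its energy is $\gamma_n\ge\omega e_*$. Hence $I=\omega e_*=\min_k\gamma_k$, every minimizing $k$ lies in $S$, and the minimizers are exactly those stated in Theorem 1.

## 5. The remaining assertions

### End of the proof of Theorem 1

Let $n$ be a minimizing integer and let $m$ be the other element of $S$. Positivity of $\Psi_n$ was noted after (7).

*Proof of (1).* Since $|n-\nu|+|m-\nu|=1$, formula (16) gives
$$0\ge\gamma_n-\gamma_m=\beta(2|n-\nu|-1)+O(\delta).$$

*Proof of (2).* Write $g_n=(\pi\varepsilon)^{-1/2}v$, so that $v$ is the positive normalized minimizer of $q_{\kappa_n}$. Then $q_{\kappa_n}(v)\le q_{\kappa_n}(\psi_n)$. By (6), (8) and (9),
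$$
cN(v-\psi_n)^2\le E_{\kappa_n}(v)-e_n\le\eta\int(v^4-\psi_n^4)\le C\eta N(v-\psi_n).
$$
Thus $N(v-\psi_n)\le C\eta$. It follows that
$$0\le E_{\kappa_n}(v)-e_n\le C\eta^2,\qquad \|v^2-\psi_n^2\|\le C\eta.$$
Multiplying these bounds by $\omega$ and $(\pi\varepsilon)^{-1/2}$, respectively, gives (2).

*Proof of (3).* Since $\kappa_n=O(\varepsilon)$, (6) and (9) give $\|\psi_n-\xi_0\|_{L^\infty(Y)}\le C\delta$. Multiply by $(\pi\varepsilon)^{-1/2}$ and substitute $y=\sqrt\omega\,(r^2-1)$. ∎

### Proof of Theorem R

Theorem 1 applies for large $\omega$, with $D_0=D_\infty/2$. So $u_\omega=e^{i\vartheta}\Psi_ne^{in\theta}$ and $I=\gamma_n$, with $n=\omega+O(1)$. This proves (B) and (C1), the latter for any $\sigma$.

The energy and density estimates in (A) follow from (2), since $G\omega^{-1/4}\le G^{1/2}$. By (9) with $\eta=0$,
$$
\omega^{-1/2}\|g_n^2\|_2^2=\pi^{-1}\int_{\mathbb R}\xi_0^4+O(\varepsilon),
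$$
which has a positive limit. The probability density $|u_\omega|^2$ is radial and satisfies
$$
\int_{\mathbb R^2}(|x|^2-1)^2|u_\omega|^2\le\varepsilon^2N(\psi_n)^2\to0 .
$$
It therefore converges weakly to the uniform probability measure on the unit circle. This proves (A).

Finally, let $G$ be fixed and put $\sigma=\frac12\sqrt{4+2D_\infty}$. By (3), $|u_\omega|$ differs uniformly by $O(\omega^{-1/4})$ from
$$
\Gamma(r)=\Big(\frac{\alpha\omega}{4\pi^3}\Big)^{1/4}e^{-\alpha\omega(r^2-1)^2/8}.
$$
In particular, $\omega^{-1/4}\|\Psi_n\|_\infty$ has a positive limit. The function $\Gamma$ increases on $[0,1]$ and decreases on $[1,\infty)$. For fixed $b>0$ and $r_\pm=1\pm(b\,\omega^{-1}\ln\omega)^{1/2}$,
$$
\Gamma(r_\pm)=\omega^{1/4-\sigma b+o(1)} .
$$
If $b>1/(4\sigma)$, then $u_\omega\to0$ uniformly outside $\{r_-<|x|<r_+\}$, which is (C2). If $b<1/(4\sigma)$, then $|u_\omega|\to\infty$ uniformly on $\{r_-\le|x|\le r_+\}$, which implies (C3). ∎
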